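\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{metathm}[theorem]{Meta-Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\Lop}{\mathcal L}
\newcommand{\Sm}{\mathcal S}
\newcommand{\Res}{\mathcal R}
\newcommand{\Ob}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Optimal domains for response solutions]
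{Optimal domains of analyticity for response solutions of
quasi-periodically forced, dissipative wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonlinear wave equations with damping coefficient $1/\ep$ and
quasi-periodic forcing. Calleja, Celletti, Corsi and de la Llave proved that
the response solution is analytic for small $\ep$ with $\Re\ep>B|\ep|^2$.
We determine the best exponent in this statement.

If the small divisors allow $M$ steps of perturbation theory, where $M$ is
any positive real number, the response solution is analytic and bounded for
$|\Re\ep|>B|\ep|^p$ with $p=\min\{1+M/2,4\}$. Examples show that $p$ cannot be
increased, for any value of $M$. In particular the optimal exponent for
Diophantine frequencies is $4$. This is also true for the varactor equation,
for which the best exponent known was $17/8$. Without any arithmetic condition
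we obtain all sectors of aperture less than $\pi$. For the large stiffness models
we prove that, for generic small forcing, the response has no bounded analytic
continuation to sectors wider than the cones of aperture $\pi/2$, which those
authors conjectured to be optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{response solution} of a quasi-periodically forced system is a
quasi-periodic solution whose frequency vector is that of the forcing. When the
damping coefficient is $1/\ep$, the limit $\ep\to0$ is singular, and resonances
accumulate at the origin along the imaginary axis. It is therefore natural to
ask for which exponents $p$ the response is analytic in a domain
\begin{equation}\label{domain}
\Omega_{p,B,r}=\{\ep\in\mathbb C:\ 0<|\ep|<r,\ |\Re\ep|>B|\ep|^p\}.
\end{equation}
A larger $p$ means a higher order of tangency to the imaginary axis.

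The question was first studied for the varactor equation
$\ddot u+\ep^{-1}\dot u+h(u)=f(\omega t)$. The exponent $p=2$ was obtained by
resummation in \cite{GBD05,GBD06}, and by a contraction argument, under weaker
arithmetic conditions, in \cite{CCL}. Corsi, Feola and Gentile \cite{CFG} reached
$p=17/8$ for frequencies with
\begin{equation}\label{subexp}
\limsup_{|k|\to\infty}|k|^{-1}\log|\omega\cdot k|^{-1}=0,
\end{equation}
and observed that this value is not optimal. Arbitrary frequencies were treated
in \cite{GV,GMV} for real $\ep$. Wang and de la Llave \cite{WL} treated them for
complex $\ep$, and for some PDE's, assuming that the forcing is small.

For damped wave equations, Calleja, Celletti, Corsi and de la Llave \cite{CCCL}
proved analyticity with $p=2$. They assume that the linearized elliptic operator
is positive and that the small divisors allow at least two steps of
perturbation theory. For two models with large stiffness they obtained cones of
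aperture $\pi/2$, and conjectured that generically no wider sector is possible.
To our knowledge the exponent $2$ has not been improved for wave equations, nor
the exponent $17/8$ for the varactor equation.

We keep the two steps of \cite{CCL,CCCL}, and add one between them:
\begin{enumerate}
\item[a)] construct an approximate solution by the Lindstedt procedure;
\item[b)] invert the linearization at the approximate solution, with a sharp bound;
\item[c)] correct the approximate solution by a contraction argument.
\end{enumerate}
The gain comes from step b). For an ODE it rests on the fact that two divisors
joined by a non-zero harmonic cannot both be small. This principle goes back to
Siegel \cite{Siegel} and is also used in the tree estimates of \cite{CFG}. For a
PDE it is false, because the two divisors may belong to different eigenvalues.
We replace it by an identity involving a double commutator, of the kind familiar
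from averaging theory (Lemma~\ref{lem:key}).

\subsection{Description of the main results}

Let $f$ be analytic in a strip of width $\rho$ in the angles, and let
$|\omega\cdot k|^{-1}$ grow at most like $e^{\rho|k|/M}$.

\begin{metathm}
For the strongly damped wave equation, the largest exponent $p$ for which these
assumptions guarantee a bounded analytic response in a domain \eqref{domain} is
\[
p(M)=\min\{1+M/2,\,4\}.
\]
\end{metathm}

Thus the exponent of \cite{CCCL} is the right one for $M=2$ and is improved for
every $M>2$. The range $M<2$ was not covered there. We need the elliptic operator
to be only invertible, we impose no boundary compatibility condition on the
non-linearity, and the forcing need not be small. We take the data to be smooth
in the space variable, and we do not try to minimize the number of derivatives.

The precise statements are in Section~\ref{sec:main}. Existence is proved in
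Section~\ref{sec:proof} for the main model and in Section~\ref{sec:others} for
the other models of \cite{CCCL}. Section~\ref{sec:optimal} proves the optimality
of $p(M)$, of the exponent $4$ for the varactor equation, and of the aperture
$\pi/2$ for the large stiffness models.

\section{The models and the standing assumptions}\label{sec:models}

\subsection{The equations}

Let $\overline\D$ be a compact, connected, smooth Riemannian manifold of dimension
$\ell$, for instance a torus or the closure of a smooth bounded domain in
$\R^\ell$. If $\partial\D\ne\emptyset$ we impose Dirichlet or Neumann conditions.
Let $\T^d=(\R/2\pi\Z)^d$, and let $\omega\in\R^d$ satisfy $\omega\cdot k\neq0$ for
$k\in\Z^d\setminus\{0\}$. We write $|k|=\sum|k_i|$, and $\av{\cdot}$ for the
average over $\T^d$. With the names used in \cite{CCCL}, the models are
\begin{align*}
&\text{A:}&u_{tt}+\ep^{-1}u_t-\Delta u+h(u,x)&=f(\omega t,x),\\
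&\text{A$'$:}&u_{tt}+\ep^{-1}\Delta u_t-\Delta u+h(u,x)&=f(\omega t,x),\\
&\text{B:}&\ep^2u_{tt}+u_t-\Delta u+h(u,x)&=f(\omega t,x),\\
&\text{B$'$:}&\ep^2u_{tt}+u_t-\Delta u+\ep h(u,x)&=f(\omega t,x).
\end{align*}

\subsection{Regularity, non-degeneracy and non-resonance}

For $\rho\ge0$, let $\Sm_\rho$ be the set of functions
$u=\sum_ku_k(x)e^{ik\cdot\theta}$ such that
$\sum_ke^{\rho|k|}(1+|k|)^j\|u_k\|_{C^j}<\infty$ for all $j$. A smooth function
of $x$ is \emph{flat} if all its derivatives, including the function itself,
vanish on $\partial\D$. Let $\Sm^\flat_\rho$ consist of those $u\in\Sm_\rho$ for
which $u_k$ is flat whenever $k\ne0$. Both classes are algebras, stable under
differentiation, and they coincide if $\partial\D=\emptyset$.

For models A and A$'$ we use the following assumptions.
\begin{itemize}
\item[\textbf{H1}] The equation $-\Delta c_0+h(c_0,x)=\av f$ has a real smooth
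solution $c_0$ satisfying the boundary conditions, and
$h(c_0(x)+u,x)=\sum_{n\ge0}h_n(x)u^n$. The $h_n$ are real, and
$\|h_n\|_{C^j}\le C_jR_0^{-n}$ for some $R_0>0$ and all $j,n$.
\item[\textbf{H2}] Zero is not an eigenvalue of $\Lop=-\Delta+h_1$.
\item[\textbf{H3}] The forcing $f$ is real and belongs to $\Sm_\rho^\flat$.
\end{itemize}
Flatness is the smooth counterpart of the choice made in \cite{CCCL}, where the
Sobolev spaces are defined as completions of $C_0^\infty(\D)$. See also
Remark~\ref{rem:flat}.

For real $M>0$ and $0\le\rho'\le\rho$, the non-resonance condition is
\begin{equation}\label{NR}
|\omega\cdot k|^{-1}\le C|k|^Ce^{\beta|k|}\quad(k\ne0),
\qquad\beta=(\rho-\rho')/M .
\end{equation}
For $\rho'=0$ and integer $M$ this is the condition of \cite{CCCL}, relaxed by a
polynomial factor. Under \eqref{subexp} it holds for all $M$ and all
$\rho'<\rho$. For Diophantine $\omega$ it holds for all $M$ with $\rho'=\rho$.

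\section{Formulation and outline of the method for model A}\label{sec:form}

\subsection{The equation for the response}

Put $D=\omega\cdot\nabla_\theta$, $\tilde f=f-\av f$ and
$G(U)=\sum_{n\ge2}h_nU^n$. The function $u=c_0(x)+U(\omega t,x)$ solves model A if
$U$ satisfies the boundary conditions and
\begin{equation}\label{hull}
\F_\ep(U)\equiv D^2U+\ep^{-1}DU+\Lop U+G(U)-\tilde f=0 .
\end{equation}
Throughout the paper
\[
\gamma=|\ep|^{-1}\geq1,\qquad \sigma=|\Re\ep|/|\ep|,\qquad
\vartheta(\nu)=\min\{1,(\gamma|\nu|)^{-1}\}.
\]
The domain \eqref{domain} corresponds to $\sigma>B|\ep|^{p-1}$.

The exponent $p(M)$ comes from two conditions. The linear part of \eqref{hull}
has an inverse of size $1/\sigma$, and the best approximate solution has an
effective error $|\ep|^M$. The contraction therefore needs
$\sigma^2\gg|\ep|^M$. Next, the linearization contains a potential
$\ep V_1+\ep^2V_2+O(\ep^3)$. We will see that its oscillating part acts only at
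order $\ep^3$. Moreover $\av{V_1}=0$, and $\ep^2\av{V_2}$ is almost real near the
imaginary axis. What remains is the condition $\sigma\gg|\ep|^3$.

\subsection{Choice of spaces}

Fix an even integer $s>2+\ell/2$. The results are stated in the Banach algebra
$\A_\rho$ with norm
\[
\|u\|_{\A_\rho}=\sum_ke^{\rho|k|}
\big(\|u_k\|_{H^s}+(1+|\omega\cdot k|)^s\|u_k\|_{L^2}\big).
\]
Solutions in this space are classical. In the proofs we use a norm adapted to
the boundary layers. For $\tau\in\R$ and even $n\geq0$, set
\begin{equation}\label{weight}
m_\tau(x)=1+|\tau|+\min\Big\{\sqrt{\gamma|\tau|},\frac1{\dist(x,\partial\D)}\Big\},
\qquad |u|_{n,\tau}=\|u\|_{H^n}+\|m_\tau^nu\|_{L^2}.
\end{equation}
The minimum is $0$ if $\partial\D=\emptyset$. Given a weight $\varpi>0$ on $\Z^d$
with $\varpi(0)=1$ and $\varpi(k+l)\le\varpi(k)\varpi(l)$, let $X$ be the space of
Fourier series with
\[
\|u\|=\sum_k\varpi(k)\,|u_k|_{s,\omega\cdot k}<\infty .
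\]
Unless we say otherwise, $\varpi(k)=e^{\rho'|k|}$. Then $X=\A_{\rho'}$ as a set,
$\|u\|_{\A_{\rho'}}\le\|u\|$, and the two norms are equivalent, locally uniformly
in $\ep\ne0$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:spaces}
The following hold with constants independent of $\ep,\tau,\nu$.
\begin{enumerate}
\item[(a)] Let $m=\Lambda_1+\min\{\Lambda_2,1/\dist(x,\partial\D)\}$ with
$\Lambda_1\ge1$, $\Lambda_2\ge0$. Then, uniformly in $\Lambda_1,\Lambda_2$,
\[
\|m^{n-j}\nabla^ju\|_{L^2}\le C(\|u\|_{H^n}+\|m^nu\|_{L^2}),\qquad0\le j\le n.
\]
\item[(b)] $|uw|_{s,\tau+\nu}\le C|u|_{s,\tau}|w|_{s,\nu}$. Hence $X$ is a Banach
algebra, uniformly in $\ep$ and $\varpi$.
\item[(c)] If $a$ is flat, then $|a|_{s,\nu}\le C(1+|\nu|)^s\|a\|_{C^s}$. If $T$ is a
differential operator of order at most $2$ with flat coefficients, of $C^n$ norm
at most $1$, then $|Tu|_{n,\tau+\nu}\le C(1+|\nu|)^n|u|_{n+2,\tau}$.
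\end{enumerate}
\end{lemma}

By (c), and since $m_0=1$, each element of $\Sm^\flat_{\rho'}$ is bounded in $X$
uniformly in $\ep$.

\subsection{The fixed point problem}

We will use the following standard fact several times. It holds in any of the
Banach algebras that appear below, with a constant $c>0$ depending only on $h$ and
on the constant of the algebra.

\begin{lemma}\label{lem:fixed}
Let $\bar U$ be a function in the domain of $\F_\ep$, such that multiplication by
$\bar U$ has norm less than $c$. Suppose that $P=\F_\ep'(\bar U)$ is invertible and
\[
\|P^{-1}\|\le\Lambda,\qquad\|P^{-1}\F_\ep(\bar U)\|\le e,\qquad
\Lambda\geq1,\qquad\Lambda e<c.
\]
Then $\F_\ep(U)=0$ has a solution with $\|U-\bar U\|\le2e$, and it is the only one
with $\|U-\bar U\|\le2c/\Lambda$. If $\bar U$, $\F_\ep(\bar U)$ and $P^{-1}$ depend
analytically on $\ep$ or on $f$, so does $U$.
\end{lemma}

\begin{proof}
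For $U=\bar U+w$ the equation is
\begin{equation}\label{fp}
w=-P^{-1}\F_\ep(\bar U)-P^{-1}Q(w),\qquad Q(w)=G(\bar U+w)-G(\bar U)-G'(\bar U)w.
\end{equation}
The power series of $G$ shows that $Q$ has Lipschitz constant at most $Ct$ on the
ball of radius $t\le2c$. For small $c$, the right side of \eqref{fp} therefore has
Lipschitz constant at most $1/2$ on the ball of radius $2c/\Lambda$, and it
preserves the ball of radius $2e$. The iterates starting from $w=0$ are analytic in
the parameters and converge locally uniformly.
\end{proof}

\section{Precise statement of the results}\label{sec:main}

\subsection{Domains of analyticity}

We denote by $U^J=\sum_{j=1}^J\ep^jU_j$ the truncated Lindstedt series, which is
constructed in Section~\ref{sec:lind}. In particular $U^0=0$.

\begin{theorem}\label{thm:main}
Consider model A, and assume \textbf{H1}--\textbf{H3} and \eqref{NR} for some real
$M>0$. Let $p=\min\{1+M/2,4\}$ and $J=\lceil M\rceil-1$. There are $B,r,C>0$ and a
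holomorphic map $\ep\mapsto U_\ep$ from $\Omega_{p,B,r}$ to $\A_{\rho'}$, real for
real $\ep$, such that $U_\ep$ solves \eqref{hull} and
\[
\|U_\ep-U^J\|_{\A_{\rho'}}\le C|\ep|^M/\sigma\le C|\ep|^{M/2}.
\]
If \eqref{NR} holds for every $M$ with the same $\rho'$, then $U_\ep$ is asymptotic
to the full Lindstedt series, uniformly in one domain $\Omega_{4,B,r}$.
\end{theorem}

\begin{theorem}\label{thm:any}
Consider model A, and assume only \textbf{H1}--\textbf{H3}. Let
\[
\psi(t)=\sum_{k\ne0}e^{\rho|k|}|k|^s\|f_k\|_{C^s}\min\{1,t/|\omega\cdot k|\},
\]
so that $\psi(t)\to0$ as $t\to0$. There are $B,r,C>0$ such that \eqref{hull} has a
solution $U_\ep\in\A_\rho$, holomorphic on
\[
\{0<|\ep|<r:\ |\Re\ep|>B|\ep|\,\psi(|\ep|)^{1/2}\},
\]
with $\|U_\ep\|_{\A_\rho}\le C\psi(|\ep|)^{1/2}$. Near the origin this set contains
every sector of aperture less than $\pi$ bisected by the real axis.
\end{theorem}

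Near the real axis \eqref{hull} has only one small solution, so the two theorems
describe the same function. We call it \emph{the response}.

\begin{theorem}\label{thm:Aprime}
Consider model A$'$ with $\partial\D\neq\emptyset$ and Dirichlet conditions. Assume
\textbf{H1}, \textbf{H2}, that $f\in\Sm_\rho$ is real, and that \eqref{NR} holds with
$M=6+3s/2$. Then there is a response solution $c_0+U_\ep$, where
$U_\ep=O(\ep)$ is holomorphic from some $\Omega_{4,B,r}$ to $\A_{\rho'}$.
\end{theorem}

\begin{remark}\label{rem:ode}
Theorems~\ref{thm:main} and \ref{thm:any} apply to the varactor equation with
$h'(c_0)\ne0$. Take for $\D$ a circle whose length is chosen so that \textbf{H2}
holds. The iteration \eqref{fp} preserves functions independent of $x$. Under
\eqref{subexp} this raises the exponent $17/8$ of \cite{CFG} to $4$.
\end{remark}

\begin{remark}\label{rem:flat}
Some vanishing of $\tilde f$ on $\partial\D$ is necessary in
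Theorem~\ref{thm:main}. Take $\D=(0,\pi)$ with Dirichlet conditions, $h=0$,
$\omega=1$ and $f=\cos\theta$. For odd $n$, the coefficient of $e^{i\theta}\sin nx$
in $U_\ep$ is $\frac2{\pi n}(n^2-1+i/\ep)^{-1}$. These coefficients are not
uniformly bounded on $\Omega_{p,B,r}$ if $p>5/2$.
\end{remark}

\subsection{Optimality}

Let $\Omega^+_{p,B,r}$ be the part of \eqref{domain} where $\Re\ep>0$.

\begin{theorem}\label{thm:optimal}
The exponent in Theorem~\ref{thm:main} is optimal for every $M>0$. More precisely:
\begin{enumerate}
\item[(a)] Let $\D=\T^1$, $d=1$, $\omega=1$ and $h(u)=2u+u^2/2$. There are $B_0>0$
and a ball in a Banach space of real analytic forcings with the following
property. For a residual set of $f$ in the ball and for every $r>0$, some Fourier
coefficient of the response has no holomorphic continuation to
$\Omega^+_{4,B_0,r}$.
\item[(b)] Let $0<M<6$ and $p>1+M/2$. There are data satisfying
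\textbf{H1}--\textbf{H3} and \eqref{NR} with $\rho'=0$, for which the response has
no bounded holomorphic continuation, with values in $L^2$, to any
$\Omega^+_{p,B,r}$. One can take $d=2$, $\D=(0,\pi)$ with Dirichlet conditions,
$\Lop>0$, and $h$ cubic in $u$ with $h(0,x)=0$.
\item[(c)] Consider the varactor equation with $h(u)=u+u^4$, $d\ge2$ and any
Diophantine $\omega$. For a residual set of $f$ in a ball of real analytic forcings,
the response has no bounded holomorphic continuation, with values in $\A_0$, to any
$\Omega^+_{4,1,r}$.
\end{enumerate}
\end{theorem}

In (a) and (c), condition \eqref{NR} holds for all $M$.

For models B and B$'$ we assume $h(u,x)=\sum h_n(x)u^n$, with $h_n$ as in
\textbf{H1}. In model B we assume $h_0=0$ and put $\Lop=-\Delta+h_1$. In model B$'$
we put $\Lop=-\Delta$. As in \cite{CCCL}, we assume $\Lop>0$. For small $f$ and
$\ep$, there is then a small response solution, holomorphic in the two cones
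$\Re\ep^2<0$; see \cite{CCCL} and Section~\ref{sec:B}.

\begin{theorem}\label{thm:B}
Consider model B or B$'$, with any $d$ and $\omega$. For a residual set of real $f$
in a ball around $0$ in $\A_\rho$, the response has no bounded holomorphic
continuation, with values in $C(\T^d\times\overline\D)$, from either cone to a
sector of larger aperture, however small its radius. If $d=1$, the word
``bounded'' can be omitted.
\end{theorem}

We do not know whether ``bounded'' can be omitted in
Theorem~\ref{thm:optimal}(b),(c), or in Theorem~\ref{thm:B} for $d\geq2$. We make
no claim of optimality for model A$'$.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:any} for model A}
\label{sec:proof}

\subsection{Approximate solutions}\label{sec:lind}

Let $G_j$ be the coefficient of $\ep^j$ in $G(\sum_{i\ge1}\ep^iU_i)$. It depends
only on $U_1,\dots,U_{j-1}$, and $G_1=0$. Let $D^{-1}$ denote the primitive with
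zero average. Starting from $E_0=\tilde f$, define
\begin{equation}\label{lind}
U_j=D^{-1}E_{j-1}-\Lop^{-1}\av{G_j},\qquad E_j=-(D^2+\Lop)U_j-G_j .
\end{equation}
Then $\av{E_j}=0$, so the recursion can be continued. By \eqref{NR} and induction,
$U_j$ and $E_j$ are real and belong to $\Sm^\flat_{\rho'+(M-j)\beta}$ for
$j\le M$. Each $U_j$ satisfies the boundary conditions, and $\av{U_1}=0$. Since
$DU_{j+1}=E_j$,
\begin{equation}\label{resid}
\F_\ep(U^J)=-\ep^JE_J+O(|\ep|^{J+1})\quad\text{in }X.
\end{equation}
We will also use the following consequence of \eqref{NR}:
\begin{equation}\label{theta}
\vartheta(\omega\cdot k)^j\le C|\ep|^t|k|^Ce^{t\beta|k|},
\qquad0\le t\le j\le2,\quad k\neq0.
\end{equation}

\subsection{Bounds on the operator $N$}

Let $L=\Lop+v$, where $v(x)$ is real and small in $C^{s+2}$. The spectrum of $L$
then stays at a fixed distance from $0$. All constants below are uniform in $v$.
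The operator $N=D^2+\ep^{-1}D+L$ acts on the harmonic $k$ as $N_{\omega\cdot k}$,
where
\[
N_\tau=L-z,\qquad z=z(\tau)=\tau^2-i\tau/\ep,\qquad|\Im z|=\sigma\gamma|\tau| .
\]
If $w$ satisfies the boundary conditions and $(L-z)w=F$, elliptic regularity gives
$\|w\|_{H^{n+2}}\le C\|F\|_{H^n}+C(1+|z|)\|w\|_{H^n}$. Interpolating the last norm
between $L^2$ and $H^{n+2}$, we get, for any $z\in\mathbb C$,
\begin{equation}\label{ell}
\|w\|_{H^{n+2}}\le C\|F\|_{H^n}+C(1+|z|)^{1+n/2}\|w\|_{L^2}.
\end{equation}

\begin{lemma}\label{lem:N}
If $\sigma>0$, then
\begin{align}
|N_\tau^{-1}F|_{n+2,\tau}&\le C\sigma^{-1}|F|_{n,\tau}
&&\text{for }|\tau|\le\gamma/4,\ n\in\{s-2,s\},\label{N2}\\
|N_\tau^{-1}F|_{s,\tau}&\le C\sigma^{-1}(1+\gamma|\tau|)^{-1}|F|_{s,\tau}
&&\text{for all }\tau\in\R.\label{N1}
\end{align}
In particular $\|N^{-1}\|\le C/\sigma$ on $X$.
\end{lemma}

\begin{proof}
Put $w=N_\tau^{-1}F$. Suppose first that $|\tau|\le\gamma/4$, and let
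$\Lambda=(1+\gamma|\tau|)^{1/2}$. We have
$\frac34\gamma|\tau|\le|z|\le\frac54\gamma|\tau|$, hence
$|\Im z|\ge\frac45\sigma|z|$. For real $\lambda$ it follows that
$|\lambda-z|\ge\frac45\sigma\max\{|\lambda|,|z|\}$. On the spectrum of $L$ this gives
\begin{equation}\label{symbol}
|\lambda-z|\ge c\sigma(|\lambda|+\Lambda^2).
\end{equation}

Choose a cutoff $\chi$, equal to $1$ near $\partial\D$ and supported where
$\dist(x,\partial\D)\le1/\Lambda$, with $|\nabla^j\chi|\le C\Lambda^j$. If
$\partial\D=\emptyset$, take $\chi=0$. On the support of $\chi$ we have
$m_\tau\ge\Lambda$, so Lemma~\ref{lem:spaces}(a) gives
\[
\|\chi F\|_{H^n}+\Lambda^n\|\chi F\|_{L^2}\le C|F|_{n,\tau}.
\]
By \eqref{symbol} and \eqref{ell},
$\|N_\tau^{-1}\chi F\|_{H^{n+2}}\le C\sigma^{-1}|F|_{n,\tau}$. The function
$F_1=(1-\chi)F$ vanishes near $\partial\D$, so it lies in the domain of $L^{n/2}$.
By \eqref{symbol},
\[
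\|N_\tau^{-1}F_1\|_{H^{n+2}}\le C\|LN_\tau^{-1}L^{n/2}F_1\|_{L^2}
\le C\sigma^{-1}|F|_{n,\tau}.
\]
Thus $\|w\|_{H^{n+2}}\le C\sigma^{-1}|F|_{n,\tau}$.

It remains to bound $\|m_\tau^{n+2}w\|_{L^2}$. Fix a small $\eta>0$. If
$\Lambda\le1/\eta$, then $m_\tau\le3/\eta$ and we are done. Otherwise let
\[
m=1+\eta|\tau|+\min\{\eta\sqrt{\gamma|\tau|},1/\dist(x,\partial\D)\}.
\]
Then $\eta m_\tau\le m\le m_\tau$ and $m^2\le C\eta^2|z|$. From $zw=Lw-F$ and
Lemma~\ref{lem:spaces}(a),
\[
\|m^{n+2}w\|_{L^2}\le C\eta^2
\big(\|w\|_{H^{n+2}}+\|m^{n+2}w\|_{L^2}+|F|_{n,\tau}\big),
\]
with $C$ independent of $\eta$. Choosing $C\eta^2\le1/2$ proves \eqref{N2}. The
same identity gives $|z||w|_{s,\tau}\le C|w|_{s+2,\tau}+|F|_{s,\tau}$, which proves
\eqref{N1} for $|\tau|\le\gamma/4$.

If $|\tau|>\gamma/4$, then $m_\tau\asymp|\tau|$ and $1+|z|\le C\tau^2$. Moreover
\[
\|w\|_{L^2}\le(\sigma\gamma|\tau|)^{-1}\|F\|_{L^2},\qquad
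\|F\|_{H^{s-2}}\le C\tau^{-2}|F|_{s,\tau}.
\]
Now \eqref{N1} follows from \eqref{ell} with $n=s-2$.
\end{proof}

\subsection{Bounds on the linearized operator}

Let $W=\sum_{l\ne0}W_l(x)e^{il\cdot\theta}$ have zero average and flat
coefficients. Set
\[
[W]_j=\sum_{l\ne0}\varpi(l)\,|l|^{s+4}\|W_l\|_{C^{s+2}}\,\vartheta(\omega\cdot l)^j,
\qquad j=0,1,2 .
\]
Multiplication by $W$ has norm at most $C[W]_0$ on $X$. The next lemma, which is
the main estimate of the paper, improves the resulting bound on $N^{-1}W$.

\begin{lemma}\label{lem:key}
For every $w\in N^{-1}X$,
\[
\|N^{-1}Ww\|\le C\sigma^{-1}\big([W]_2\|w\|+[W]_1\|Nw\|\big).
\]
\end{lemma}

\begin{proof}
Let $a$ be flat with $\|a\|_{C^{s+2}}\le1$. Let $\tau'=\tau+\nu$,
$\vartheta=\vartheta(\nu)$ and $u\in N_\tau^{-1}H^s$. It suffices to prove
\begin{equation}\label{key}
|N_{\tau'}^{-1}(au)|_{s,\tau'}\le C\sigma^{-1}(1+|\nu|)^{s+4}
\big(\vartheta^2|u|_{s,\tau}+\vartheta|N_\tau u|_{s,\tau}\big),
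\end{equation}
and then to sum over the harmonics of $W$ and $w$.

By \eqref{N1} and Lemma~\ref{lem:spaces}, the left side of \eqref{key} is at most
\[
C\sigma^{-1}(1+\gamma|\tau'|)^{-1}(1+|\nu|)^s|u|_{s,\tau}.
\]
This is enough if $\vartheta=1$, so we assume $\vartheta=(\gamma|\nu|)^{-1}$. It is
also enough if $\max\{|\tau|,|\tau'|\}>\gamma/4$. Indeed, in that case either
$|\tau'|\ge\gamma/8$, and then $(1+\gamma|\tau'|)^{-1}\le8\nu^2\vartheta^2$, or
$|\nu|\ge\gamma/8$, and then $1\le64\nu^4\vartheta^2$.

Now let $|\tau|,|\tau'|\le\gamma/4$. The number
$\zeta=z(\tau)-z(\tau')=\nu(i/\ep-\tau-\tau')$ satisfies
$|\zeta|^{-1}\le2\vartheta$. For any differential operator $T$,
\[
N_{\tau'}T-TN_\tau=[L,T]+\zeta T .
\]
The operators $T_1=[L,a]$ and $T_2=[L,T_1]$ have orders at most $1$ and $2$. Their
coefficients are flat, and are bounded in $C^s$ and $C^{s-2}$ respectively. Taking
$T=\zeta^{-1}a-\zeta^{-2}T_1$, we find $N_{\tau'}T-TN_\tau=a-\zeta^{-2}T_2$. By
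flatness $Tu$ satisfies the boundary conditions. Therefore
\[
N_{\tau'}^{-1}(au)=Tu-N_{\tau'}^{-1}TN_\tau u+\zeta^{-2}N_{\tau'}^{-1}T_2u .
\]
We bound the three terms with \eqref{N2} and Lemma~\ref{lem:spaces}(c). Up to
factors $C(1+|\nu|)^s$,
\begin{gather*}
|Tu|_{s,\tau'}\lesssim\vartheta|u|_{s+2,\tau}
\lesssim\sigma^{-1}\vartheta|N_\tau u|_{s,\tau},\\
|N_{\tau'}^{-1}TN_\tau u|_{s,\tau'}\lesssim\sigma^{-1}|TN_\tau u|_{s-2,\tau'}
\lesssim\sigma^{-1}\vartheta|N_\tau u|_{s,\tau},\\
|\zeta^{-2}N_{\tau'}^{-1}T_2u|_{s,\tau'}
\lesssim\sigma^{-1}\vartheta^2|T_2u|_{s-2,\tau'}
\lesssim\sigma^{-1}\vartheta^2|u|_{s,\tau}.
\end{gather*}
This proves \eqref{key}.
\end{proof}

\begin{proposition}\label{prop:P}
Let $W$ be as above with $[W]_1\le1$, let $R$ be a bounded operator on $X$, and put
\[
\kappa=\sigma^{-1}\big([W]_2+[W]_0[W]_1+\|R\|\big).
\]
If $\kappa$ is smaller than a fixed constant, then $P=N+W+R$ is invertible,
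$\|P^{-1}\|\le C/\sigma$, and
\begin{equation}\label{PN}
\|P^{-1}F-N^{-1}F\|\le C\kappa\|N^{-1}F\|+C\sigma^{-1}[W]_1\|F\| .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $(N+t(W+R))w=F$, with $0\le t\le1$ and $w\in N^{-1}X$. Then
\[
\|Nw\|\le\|F\|+C([W]_0+\|R\|)\|w\|,\qquad w-N^{-1}F=-tN^{-1}(W+R)w.
\]
Lemmas~\ref{lem:N} and \ref{lem:key} give
\[
\|w-N^{-1}F\|\le C\kappa\|w\|+C\sigma^{-1}[W]_1\|F\| .
\]
If $C\kappa\le1/2$, this implies both asserted bounds, as a priori estimates
uniform in $t$. Since $N$ is invertible and $W+R$ is bounded, the method of
continuity shows that $P$ is invertible.
\end{proof}

\subsection{Existence of the fixed point}\label{sec:fix}

We first note that inverses are holomorphic in $\ep$. For $v=0$ and $\Re\ep\ne0$,
the operator $N^{-1}$ is locally bounded and its blocks $N_{\omega\cdot k}^{-1}$ are
holomorphic. Hence $N^{-1}$ is holomorphic. So is
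$(N+G'(U^J))^{-1}=(1+N^{-1}G'(U^J))^{-1}N^{-1}$, on the open set where it exists.

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Take $\varpi(k)=e^{\rho|k|}$, $v=0$ and $\bar U=0$, so that $P=N$. By \eqref{N1} and
Lemma~\ref{lem:spaces}(c), $\|N^{-1}\tilde f\|\le C\psi(|\ep|)/\sigma$.
Lemma~\ref{lem:fixed} applies with $\Lambda=C/\sigma$ and $e=C\psi(|\ep|)/\sigma$,
because $\Lambda e\le C/B^2$. For $\sigma\ge1/2$ it also gives uniqueness in a
ball of $X$ of fixed radius.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\sigma>B|\ep|^{\min\{M/2,3\}}$. Take $\bar U=U^J$ and $P=\F'_\ep(U^J)$.

If $M\le2$, we use Proposition~\ref{prop:P} with $v=0$, $W=0$ and
$R=G'(U^J)=O(\ep)$. Then $\kappa\le C/B$.

If $M>2$, we have $G'(U^J)=\ep V_1+\ep^2V_2+O(\ep^3)$ in $X$, where
\[
V_1=2h_2U_1,\qquad V_2=2h_2U_2+3h_3U_1^2
\]
are real and $\av{V_1}=0$. We write $P=N+W+R$ with
\begin{equation}\label{split}
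v=\Re(\ep^2)\av{V_2},\qquad W=\ep V_1+\ep^2(V_2-\av{V_2}),\qquad
R=i\Im(\ep^2)\av{V_2}+O(\ep^3).
\end{equation}
This splitting is not holomorphic in $\ep$, but it is used only to estimate
$P^{-1}$. We have $|\Im\ep^2|\le2\sigma|\ep|^2$. Since
$V_i\in\Sm^\flat_{\rho'+(M-i)\beta}$, the bound \eqref{theta} gives
$[V_i-\av{V_i}]_j\le C|\ep|^{\min\{j,M-i\}}$. Hence
\[
[W]_0\le C|\ep|,\qquad[W]_1\le C|\ep|^2,\qquad[W]_2\le C|\ep|^{\min\{3,M\}},
\]
and $\kappa\le C/B+C|\ep|^2$.

In both cases $\|P^{-1}\|\le C/\sigma$ for large $B$ and small $r$. Since
$\av{E_J}=0$, the bounds \eqref{N1} and \eqref{theta}, with $t=M-J\le1$, give
$\|N^{-1}E_J\|\le C|\ep|^{M-J}/\sigma$. By \eqref{resid} and \eqref{PN},
\[
\|P^{-1}\F_\ep(U^J)\|\le C|\ep|^M/\sigma .
\]
Lemma~\ref{lem:fixed} applies, because $\Lambda e\le C|\ep|^M/\sigma^2\le C/B^2$.
Reality for real $\ep$ follows from uniqueness.

For the last assertion, fix the constant $B$ and the solution obtained for $M=6$,
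and let $J'\ge7$. We have $U^{J'}-U^5=O(\ep^6)=o(\sigma)$. So the linearization at
$U^{J'}$ also has an inverse bounded by $C/\sigma$ when $\ep\in\Omega_{4,B,r}$ is
small. Lemma~\ref{lem:fixed} gives a solution within $O(\ep^{J'-3})$ of $U^{J'}$.
By uniqueness it is $U_\ep$.
\end{proof}

\section{Modifications for models A$'$, B, B$'$}\label{sec:others}

\subsection{Model A$'$: proof of Theorem~\ref{thm:Aprime}}

Let $\Gamma=-\Delta>0$, so that now $N_\tau=L-\tau^2-i\tau\ep^{-1}\Gamma$. In
\eqref{lind} we replace $D^{-1}$ by $-\Gamma^{-1}D^{-1}$, which gives real
$U_j\in\Sm_{\rho'+(M-j)\beta}$ satisfying the boundary conditions. In
\eqref{weight} we use the constant weight $m_\tau=\sigma^{-1/2}(1+|\tau|)$.

This weight is subadditive in $\tau$, so $X$ is still an algebra, uniformly in
$\ep$. Moreover
\[
|au|_{s,\tau+\nu}\le C(1+|\nu|)^s\|a\|_{C^s}|u|_{s,\tau}
\]
for every smooth $a$. Thus an element of $\Sm_{\rho'}$ has norm $O(1)$ as a
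multiplier, and norm $O(\sigma^{-s/2})$ as an element of $X$.

We have $\Gamma^{-1/2}N_\tau\Gamma^{-1/2}=A_\tau-i\tau/\ep$, where
$A_\tau=\Gamma^{-1/2}(L-\tau^2)\Gamma^{-1/2}$ is self-adjoint,
$\|A_\tau\|\le C(1+\tau^2)$, and $A_0$ is invertible. Fix a large $C_0$ and put
\[
b(\tau)=\gamma|\tau|\ \text{ if }\ C_0/\gamma\le|\tau|\le\gamma/C_0,\qquad
b(\tau)=\sigma(1+\gamma|\tau|)\ \text{ otherwise}.
\]
Then $\|N_\tau^{-1}\|_{L^2\to L^2}\le C/b(\tau)$. In the first range this holds
because $\|A_\tau\|\le\gamma|\tau|/2$. In the second it follows from
$|\Im(i\tau/\ep)|=\sigma\gamma|\tau|$ or, when $\gamma|\tau|$ is small, from the
invertibility of $A_0$. In the same way $t=1-i\tau/\ep$ satisfies
$|t|\ge c\,b(\tau)\geq c\sigma$.

The function $w=N_\tau^{-1}F$ solves $t\Gamma w=F-(h_1+v-\tau^2)w$. Hence
\[
\|w\|_{H^s}\le C|t|^{-1}\|F\|_{H^s}+Cm_\tau^2\|w\|_{H^{s-2}},
\]
and interpolation gives
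\begin{equation}\label{NAp}
|N_\tau^{-1}F|_{s,\tau}\le C|F|_{s,\tau}/b(\tau).
\end{equation}
This implies \eqref{N1}. As before, \eqref{N1} implies \eqref{key} unless
$\gamma|\nu|\ge2C_0$ and $|\tau|,|\tau'|\le\gamma/C_0$. In that remaining case one
of $b(\tau)$, $b(\tau')$ is at least $\gamma|\nu|/2$, and the other is at least
$\sigma$. Applying \eqref{NAp} twice to $N_{\tau'}^{-1}aN_\tau^{-1}(N_\tau u)$ gives
\eqref{key}.

Lemma~\ref{lem:key} and Proposition~\ref{prop:P} therefore hold, without flatness.
The only change in Section~\ref{sec:fix} is an extra factor $\sigma^{-s/2}$ in the
error $e$. For $\sigma>B|\ep|^3$ and $M=6+3s/2$ we get
$\Lambda e\le C|\ep|^M\sigma^{-2-s/2}\le C/B^2$, and Lemma~\ref{lem:fixed} applies.
\qed

\subsection{Models B and B$'$}\label{sec:B}

Both equations have the form
\begin{equation}\label{hullB}
NU+G_\ep(U)=f,\qquad N=\ep^2D^2+D+\Lop .
\end{equation}
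Here $G_\ep(0)=O(\ep)$, and $G_\ep$ has Lipschitz constant $O(t+|\ep|)$ on a ball of
small radius $t$, both pointwise and in $\A_\rho$. Let $\lambda_1<\lambda_2$ be the
two lowest distinct eigenvalues of $\Lop$, and let
$g=\frac14\min\{\lambda_1,\lambda_2-\lambda_1\}$. We consider small $\ep$ of three
kinds:
\begin{enumerate}
\item[(i)] $\Re\ep^2\le0$;
\item[(ii)] $\ep^2=\xi\eta^2+i\eta$, with $\eta\neq0$ real,
$0\le\xi\le\lambda_1+2g$ and $|\xi-\lambda_1|\ge g/2$;
\item[(iii)] for $d=1$: as in (ii), with the last condition replaced by
$\dist(1/\eta,\omega\Z)\ge|\omega|/4$.
\end{enumerate}

In each case the eigenvalues $\lambda+i\tau-\ep^2\tau^2$ of $N$, where
$\tau=\omega\cdot k$, are bounded away from zero. In case (i) their real parts are
at least $\lambda_1$. In the other cases their imaginary parts are
$\tau(1-\eta\tau)$. In case (ii), if this is at most $1$ in modulus, then $\eta\tau$
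is within $2|\eta|$ of $0$ or of $1$. The real part is then $\lambda+O(\eta)$ or
$\lambda-\xi+O(\eta)$. In case (iii), $|\tau(1-\eta\tau)|\ge|\omega|/8$ unless
$\tau=0$.

By \eqref{ell}, $N^{-1}$ is uniformly bounded on $\A_\rho$ as well as on $L^2$. For
small $f$, the contraction principle gives a solution of \eqref{hullB} with
$\|U_\ep\|_{\A_\rho}\le C(\|f\|_{\A_\rho}+|\ep|)$. It is analytic in $f$, and in
$\ep$ in the interior of the set above. The contraction estimate in $L^2$ shows
that it is the only weak solution whose supremum norm is below a fixed constant.

\section{Optimality of the results}\label{sec:optimal}

The idea of detecting a resonance by differentiating with respect to a second
parameter comes from \cite{CCCL}, where it is traced back to Poincar\'e. We apply
it to contour integrals of the response, by means of the following lemma.

\begin{lemma}\label{lem:baire}
Let $\Ob$ be an open ball in a real Banach space, and let $I_j\colon\Ob\to\R$ be
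$C^1$ functions. Suppose that $\partial_{g_j}I_j\ge1$ on $\Ob$ for some vectors
$g_j$, and let $t_j>0$ satisfy $t_j\|g_j\|\to0$. Then, for a residual set of
$f\in\Ob$, we have $|I_j(f)|>t_j$ for infinitely many $j$.
\end{lemma}

\begin{proof}
Given $f\in\Ob$ and large $j$, one of the points $f$ and $f+3t_jg_j$ satisfies the
inequality. So each of the open sets $\bigcup_{j\ge n}\{|I_j|>t_j\}$ is dense.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:optimal}(a)}

We choose $\ep$ so that two waves resonate simultaneously, and we show that the
term $\ep V_1$ pushes this double resonance off the imaginary axis.

We work in the algebra of absolutely convergent series in
$e_{k,n}=e^{i(k\theta+nx)}$. The forcings are real, with $\av f=0$ and norm
$\sum e^{|k|+|n|}|f_{k,n}|$, and $c_0=0$. Fix a small $\mu>0$, and let $\Ob$ be the
ball of radius $\mu^2$ around $-2\mu\sin(\theta+2x)$. By \eqref{lind},
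\begin{equation}\label{U12}
U_1=\mu(e_{1,2}+e_{-1,-2})+O(\mu^2),\qquad U_2=O(\mu),\qquad\av{U_2}=O(\mu^2),
\end{equation}
in every $C^j$ norm.

\smallskip\noindent\emph{The resonant set.}
For a large odd integer $q$, put
\begin{equation}\label{zeta}
\ep^{-1}=iq+\mu\zeta/q^2,\qquad
\zeta\in Z=\{|\zeta-\zeta_*|=1\}\cup[\zeta_*+1,T],\qquad\zeta_*=6+4\sqrt3 .
\end{equation}
Here $T$ is any fixed large number, so that $\ep=-i/q+O(q^{-4})$. The eigenvalue of
$N=D^2+\ep^{-1}D+\Lop$ on $e_{k,n}$ is
\[
(n^2+2-k^2-qk)+i\mu\zeta k/q^2 .
\]
Let $\Res$ be the set of $(k,n)$ where the integer in parentheses vanishes. On
$\Res$ we have $k\ne0$ and $(2k+q)^2-4n^2=q^2+8$, so $\Res$ is finite. Outside $\Res$
the eigenvalue has modulus at least $1/\sqrt2$, because $|\Im\zeta|\le\Re\zeta$.

Let $(k,n),(k',n')\in\Res$ with $k\ne k'$, and let $\Lambda=|k-k'|+|n-n'|$. Then
\begin{equation}\label{sep}
\min\{|k|,|k'|\}\ge q/(128\Lambda^2).
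\end{equation}
By symmetry it suffices to bound $|k|$, and we may assume $|k|<q/8$ and
$\Lambda^2<q/4$. In that case
\[
q/2\le|k-k'||k+k'+q|=|n^2-n'^2|\le\Lambda(2|n|+\Lambda).
\]
So $|n|\ge q/(8\Lambda)$, and \eqref{sep} follows from $n^2\le2q|k|$.

Call $(k,n),(k+1,n+2)$ a \emph{pair} if both points are in $\Res$. This means
\[
q=4n+3-2k,\qquad n^2-4nk+k^2-3k+2=0 .
\]
The second equation has the solution $(k,n)=(1,4)$. It is preserved by passing to
$k'=4n+3-k$, $n'=4k'-n$, and $n>k\geq1$ implies $n'>k'>n$. We thus obtain odd
integers $q_j\to\infty$ with pairs starting at points $(k_j,n_j)$, $k_j>0$. From now
on $q=q_j$. Eliminating $n$ gives $12k^2+12(q+1)k=q^2-6q+41$. So there are at most
two pairs, they are disjoint, and
\[
t\equiv q/\sqrt{k(k+1)}=4\sqrt3+6\sgn k+o(1).
\]

\smallskip\noindent\emph{The linearization.}
Let $S$ be the diagonal operator equal to $q(\mu|k|)^{-1/2}$ on $\Res$ and to $1$
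elsewhere. Define $H$ to be $N$ outside $\Res$, to be $i\zeta\sgn k$ at the unpaired
points of $\Res$, and to be
\[
i\begin{pmatrix}\zeta\sgn k&-t\\-t&\zeta\sgn k\end{pmatrix}
\]
on each pair. For $\zeta\in Z$, $\|H^{-1}\|$ is bounded by an absolute constant. We
claim that, whenever $U=\ep U_1+\ep^2U_2+O(q^{-3})$,
\begin{equation}\label{SPS}
S(N+U)S=H+O(\mu^{1/2})+o(1),
\end{equation}
where the constant in $O(\mu^{1/2})$ is absolute and $o(1)$ refers to $q\to\infty$.

Indeed $\|U\|\le C\mu/q$, so the blocks of $SUS$ with an index outside $\Res$ are
$O(\mu^{1/2})$. If $\av W=0$, then by \eqref{sep} the $\Res\times\Res$ block of $SWS$
has norm at most
\[
Cq\mu^{-1}\sum(|k|+|n|)^2|W_{k,n}|.
\]
By \eqref{U12}, the remainder in $\ep U_1$ therefore contributes $O(\mu)$ to this
block, and $\ep^2(U_2-\av{U_2})$ contributes $o(1)$. Since $\|S\|^2\le q^2/\mu$, the
terms $\ep^2\av{U_2}$ and $O(q^{-3})$ contribute $O(\mu)$ and $o(1)$. Finally, the
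main term of $\ep U_1$ gives the entries $-it+o(1)$. This proves \eqref{SPS}.

Fix $\mu$ small. Since $G'(U)=U$, we get $\|\F'_\ep(U^5)^{-1}\|=O(q^2)$, while
$\F_\ep(U^5)=O(q^{-5})$. Lemma~\ref{lem:fixed} gives a solution $U=U^5+O(q^{-3})$,
analytic in $f\in\Ob$ and in $\zeta$ near $Z$, and unique within a distance
$cq^{-2}$. If $T$ is large, the points near $\zeta=T$ lie in the domain of
Theorem~\ref{thm:main} with $M=6$, and there $U$ is the response by uniqueness. So
$U$ is the analytic continuation of the response along $Z$.

\smallskip\noindent\emph{The contour integral.}
Let $I_j(f)=\Re\oint_{|\zeta-\zeta_*|=1}U_{k_j,n_j}\,d\zeta$ and
$g_j=e_{k_j,n_j}+e_{-k_j,-n_j}$. We have $\partial_{g_j}U=(N+U)^{-1}g_j$ and
$(-k_j,-n_j)\notin\Res$. By \eqref{SPS},
\[
(\partial_{g_j}U)_{k_j,n_j}=\frac{q^2}{\mu k_j}
\Big(\frac{-i\zeta}{\zeta^2-\zeta_*^2}+O(\mu^{1/2})+o(1)\Big).
\]
The integral of the leading term in the parentheses is $\pi$. Hence
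$\partial_{g_j}I_j\ge1$ on $\Ob$ for large $j$. By Lemma~\ref{lem:baire}, for a
residual set of $f$ there are infinitely many $j$ with $I_j(f)\ne0$.

On the other hand, \eqref{zeta} gives $\Re\ep=\mu\Re\zeta\,|\ep|^4(1+o(1))$, and
$\zeta_*-1>11$. So for any $r$ and large $j$, the set $Z$ and the disc bounded by
its circle lie in $\Omega^+_{4,11\mu,r}$. A holomorphic continuation of
$U_{k_j,n_j}$ to this domain would force $I_j(f)=0$. This proves (a), with
$B_0=11\mu$. \qed

\subsection{Proof of Theorem~\ref{thm:optimal}(b)}

Here the obstruction is a chain of $K$ resonant harmonics, each one driven by the
previous ones. Choose $\alpha$, and then an integer $K$, such that
\begin{equation}\label{alpha}
\frac M2<\alpha<\min\Big\{p-1,\,3,\,\frac{2M}3,\,\frac{M+1}2\Big\},
\qquad KM<(2K-1)\alpha .
\end{equation}

\smallskip\noindent\emph{The frequency and the forcing.}
Let $\omega=(1,\omega_2)$, where $\omega_2\in(0,1)$ has convergents $p_j/q_j$ and its
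$(j+1)$-st partial quotient is $\lceil e^{p_j+q_j}/q_j\rceil$. With a suitable sign,
$k_j=\pm(-p_j,q_j)$ satisfies
\[
0<\delta_j\equiv\omega\cdot k_j\asymp e^{-|k_j|},\qquad|k_{j+1}|\ge e^{|k_j|}.
\]
Suppose that $|\omega\cdot k|\le1$ and that the second component of $k$ has modulus
in $[q_j,q_{j+1})$. Then $|\omega\cdot k|\ge\delta_j$ and $|k|\ge|k_j|-2$. Hence
\eqref{NR} holds with $\rho=M$, $\rho'=0$. Let $\phi$ be flat, and positive in
$(0,\pi)$. Put
\[
f=2\phi(x)\sum_ja_j\cos(k_j\cdot\theta)\in\Sm^\flat_M,\qquad
a_j=\delta_j^Me^{-\sqrt{|k_j|}}=\delta_j^{M+o(1)}.
\]

\smallskip\noindent\emph{The non-linearity.}
We take $h=h_1u+h_2u^2+h_3u^3$ and $c_0=0$. We use two facts about the Dirichlet
problem for $-\partial_x^2+h_1$ on an interval \cite[Chapters 2 and 6]{PT}. First, the
squares of the eigenfunctions are linearly independent. Second, one eigenvalue can
be moved to any position strictly between its neighbours, the others being kept
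fixed, by an explicit smooth change of the potential.

Starting from $h_1=0$, we thus find a smooth $h_1$ for which the first $K$
eigenvalues of $\Lop$ are $1,2,\dots,K$. Let $\Phi_1,\dots,\Phi_K$ be the normalized
eigenfunctions, with $\Phi_n'(0)>0$. Let $h_2\ge0$ be a non-zero smooth function,
supported where all of them are positive. Put $A=2\sum_ja_j^2/\delta_j^2$ if $M>3$,
and $A=1$ otherwise. By linear independence we can choose a smooth $h_3$ such that
\begin{equation}\label{tune}
V_*=3h_3\phi^2-2h_2\Lop^{-1}(h_2\phi^2)\quad\text{satisfies}\quad
A\int_0^\pi V_*\Phi_n^2=-n^2,\qquad1\le n\le K .
\end{equation}

\smallskip\noindent\emph{Continuation along an arc.}
Let $j\to\infty$, and write $\delta=\delta_j$ and $\sigma_*=\delta^\alpha$. The
notation $O^*(\delta^t)$ will mean $O(\delta^{t-o(1)})$. Consider the arc
\[
\ep=\delta\big(\sigma-i\sqrt{1-\sigma^2}\big),\qquad\sigma_*\le\sigma\le1 .
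\]
Since $\alpha<p-1$, it lies in any given $\Omega^+_{p,B,r}$ for large $j$.

We shift the torus in an imaginary direction, so that the resonant term of $f$
becomes small. Fix a small $\eta>0$, and use the weight $\varpi(k)=e^{-k\cdot y}$,
where
\[
y=t\sgn k_j\ \text{ (componentwise)},\qquad a_je^{-k_j\cdot y}=\eta\sigma_*^2 .
\]
Then $t\to2\alpha-M\in(0,M/3)$. Put $\hat e_n=e^{nk_j\cdot y}e^{ink_j\cdot\theta}$.
For $|n|\le K$ the weight $m_{n\delta}$ is bounded, so
$\|u(x)\hat e_n\|\asymp\|u\|_{H^s}$. We split
\[
f=f^<+\eta\sigma_*^2\phi\,\hat e_1+F_-+f^>,\qquad F_-=a_j\phi\,e^{-ik_j\cdot\theta},
\]
where $f^<$ and $f^>$ collect the terms of index less than $j$ and greater than $j$.
We have $\|F_-\|=O^*(\delta^{2M-2\alpha})$ and $\|f^>\|=O(\delta^6)$.

Let $\bar U$ be the Lindstedt polynomial of order $6$ for the forcing $f^<$. It is a
trigonometric polynomial of degree at most $6|k_{j-1}|$, and
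$e^{|k_{j-1}|}\le|k_j|=O(\log(1/\delta))$. Hence all the inverse small divisors and
all the weights that enter its estimates are $O^*(1)$. Therefore
\[
-\F_\ep(\bar U)=\eta\sigma_*^2\phi\,\hat e_1+F_-+O^*(\delta^6).
\]
For the same reason, the splitting \eqref{split} of $P=\F_\ep'(\bar U)$ has
$[W]_1=O^*(\delta^2)$ and $\kappa=O^*(\delta^{3-\alpha})+O^*(\delta^2)=o(1)$. By
Proposition~\ref{prop:P},
\begin{equation}\label{PNarc}
\|P^{-1}\|\le C/\sigma,\qquad\|P^{-1}-N^{-1}\|=o(1/\sigma).
\end{equation}

On the arc,
\begin{equation}\label{Nn}
N_{n\delta}=L-n^2\delta^2-n\sqrt{1-\sigma^2}+in\sigma .
\end{equation}
Since $L\ge1/2$, the inverse of $N_{-\delta}$ is uniformly bounded. By \eqref{PN} and
\eqref{alpha},
\[
\|P^{-1}F_-\|=O^*(\delta^{2M-2\alpha})+O^*(\delta^{2M+2-3\alpha})=o(\sigma_*).
\]
Also $O^*(\delta^6)=o(\sigma_*^2)$. For small $\eta$, Lemma~\ref{lem:fixed} thus applies
along the whole arc, with $\Lambda=C/\sigma_*$ and $e=C\eta\sigma_*$. It gives a
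solution $U=\bar U+\sigma_*Y$ with $\|Y\|\le C\eta$, holomorphic near the arc.

Near the real endpoint of the arc, the response of Theorem~\ref{thm:any} is also
small in the present norm, because $\varpi(k)\le e^{M|k|}$. By uniqueness it equals
$U$ there. Hence the Fourier coefficients of $U$ are the continuations of those of
the response.

\smallskip\noindent\emph{The endpoint $\sigma=\sigma_*$.}
By \eqref{fp} and \eqref{PNarc}, $Y$ satisfies, up to $o(1)$, the equation
\[
Y^*=\sigma_*N^{-1}\big(\eta\phi\,\hat e_1-h_2(Y^*)^2\big).
\]
The right side is a contraction on a ball of radius $C\eta$, so $Y=Y^*+o(1)$. The
fixed point has the form $Y^*=\sum_{n\ge1}Y_n\hat e_n$, where
\[
Y_1=\eta\sigma_*N_\delta^{-1}\phi,\qquad
Y_n=-\sigma_*N_{n\delta}^{-1}\Big(h_2\sum_{l=1}^{n-1}Y_lY_{n-l}\Big)\quad(n\geq2).
\]

By \eqref{lind}, $\av{V_2}=A_jV_*$ with $A_j=2\sum_{l<j}a_l^2/\delta_l^2$. Hence
$L=\Lop-\delta^2(1-2\sigma_*^2)A_jV_*$. For $n\le K$, the $n$-th eigenvalue of $L$ is
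\[
n+n^2\delta^2+o(\sigma_*).
\]
If $M\le3$ this is clear, because $\alpha<2$. If $M>3$, then $A_j=A+O(\delta^4)$,
and it follows from \eqref{tune} by first order perturbation theory.

By \eqref{Nn}, the operator $\sigma_*N_{n\delta}^{-1}$ therefore converges, in norm
on $L^2$, to $(in)^{-1}$ times the orthogonal projection on $\Phi_n$. The $Y_n$ are
bounded in $L^\infty$. By induction, $Y_n\to-ib_n\Phi_n$ in $L^2$ for $n\le K$, where
\[
b_1=\eta\int\phi\,\Phi_1>0,\qquad
b_n=\frac1n\sum_{l=1}^{n-1}b_lb_{n-l}\int h_2\Phi_l\Phi_{n-l}\Phi_n>0 .
\]
The polynomial $\bar U$ does not contain the harmonic $Kk_j$. Consequently
\[
\|U_{Kk_j}\|_{L^2}=(b_K+o(1))\,\sigma_*\Big(\frac{a_j}{\eta\sigma_*^2}\Big)^K
=\delta^{KM-(2K-1)\alpha+o(1)} .
\]
This tends to infinity by \eqref{alpha}, which proves (b). \qed

\subsection{Proof of Theorem~\ref{thm:optimal}(c)}

For $d\ge2$ the numbers $\omega\cdot k$ are dense in $\R$, and we cannot enclose one
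resonance while avoiding the others. We use instead a long rectangle and a Gaussian
factor, as in the Phragm\'en--Lindel\"of argument.

Consider real forcings with zero average and norm $\sum e^{|k|}|f_k|$. Let $\Ob$ be a
ball on which $b=-4\av{U_1^3}$ lies in $(3.9,4.1)$. Such a ball exists: take $U_1$
near a suitable multiple of $\cos\theta_1+\cos2\theta_1$. By Dirichlet's theorem
there are $k_j$ with $|k_j|\to\infty$ and $0<\tau_j=\omega\cdot k_j\le C/|k_j|$.
Define $q=q_j$ by $1-\tau_j^2-q\tau_j=0$, so that $|k_j|\le Cq$. Put
\[
\ep^{-1}=iq+\zeta/q^2,\qquad2\le\Re\zeta\le6,\quad|\Im\zeta|\le q .
\]
Then $\ep^3=iq^{-3}+O(q^{-5})$. We work with absolutely convergent Fourier series
in $\theta$. The linearization at any $U=\ep U_1+O(q^{-2})$ is $P=N+V$, where
$V=4\ep^3(U_1^3-\av{U_1^3})+O(q^{-4})$ and $N$ has the symbol
\[
n(\tau)=1-\tau^2-q\tau+i(q\tau\zeta-b)/q^3 .
\]

Let $\zeta$ lie on a vertical side of the rectangle. If $|q\tau-1|\le1/10$, then
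$|\Im n|\ge q^{-3}$. If $|\tau|\ge q/4$, then $|\Im n|\ge c/q$. For all other $\tau$,
$|\Re n|\ge c$. Moreover $|n(\tau+\nu)-n(\tau)|\ge q|\nu|/3$ when
$|\tau|,|\tau+\nu|\le q/4$. Hence
\[
|n(\tau)|^{-1}\le Cq^3,\qquad|n(\tau)n(\tau+\nu)|^{-1}\le Cq^4(1+|\nu|^{-1}).
\]
Since $\omega$ is Diophantine, it follows that $N^{-1}VN^{-1}=O(q^2)$. Thus
$VN^{-1}=O(1)$ and $(VN^{-1})^2=O(1/q)$, so that $P^{-1}=N^{-1}+O(q^2)$. On the
vertical sides, Lemma~\ref{lem:fixed} gives a solution $U=U^8+O(q^{-5})$, unique
within a distance $cq^{-3}$.

Let $I_j(f)=\Re\int e^{(\zeta-4)^2}U_{k_j}\,d\zeta$, where we integrate over the two
vertical sides, oriented counterclockwise. For $g_j=2\cos(k_j\cdot\theta)$ we have
$(\partial_{g_j}U)_{k_j}=-iq^3/(\zeta-b)+O(q^2)$. Hence
$\partial_{g_j}I_j\ge(2\pi+o(1))q^3$. Also $\|g_j\|\le e^{Cq}$. By
Lemma~\ref{lem:baire}, for a residual set of $f$ we have
$|I_j(f)|>\exp(-q_j^{3/2})$ for infinitely many $j$.

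Suppose that, for such an $f$, the response has a bounded continuation $\tilde U$ to
$\Omega^+_{4,1,r}$. It solves the equation, by analytic continuation. We have
$\Re\ep=\Re\zeta\,|\ep|^4(1+o(1))$. Let $B\geq6$ be as in the last assertion of
Theorem~\ref{thm:main}. For each $J$, and for $|\Im\zeta|\le q+1$, the difference
$\tilde U-U^J$ is bounded when $3/2\le\Re\zeta\le3B$, and is $O(q^{-J})$ when
$2B\le\Re\zeta\le3B$. We apply the three circles theorem along horizontal segments.
It gives $\tilde U-U^J=O(q^{-cJ})$ on our rectangle, with $c>0$ independent of $J$.
Taking $J$ large, we get $\tilde U=U$ on the vertical sides by uniqueness. Cauchy's
theorem now moves the integral to the horizontal sides, and gives
$|I_j(f)|\le C\exp(-q_j^2)$ for all large $j$. This is a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:B}}

A larger sector contains in its interior one of the four rays that bound the cones.
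We treat the ray $\arg\ep=\pi/4$. The other three are treated in the same way, with
$\tau\to-\infty$ when $\Im\ep^2<0$, and one intersects the four residual sets.

Let $\Phi$ be a real normalized eigenfunction for $\lambda_1$. Let
$k_j=(\pm j,0,\dots,0)$, with the sign chosen so that $\tau=\omega\cdot k_j>0$. Near
the ray, put
\[
\ep^2=(\lambda_1+\zeta+i\tau)/\tau^2,\qquad|\Re\zeta|\le g,\quad|\Im\zeta|\le\tau^{2/3}.
\]
In the notation of Section~\ref{sec:B}, $\xi=\lambda_1+\Re\zeta+o(1)$. So the
vertical sides of this rectangle fall under case (ii), and the small solution $U$ is
defined on them. Let
\[
I_j(f)=\Re\frac i\pi\int e^{\zeta^2}(U_{k_j},\Phi)_{L^2}\,d\zeta,\qquad
g_j=2\cos(k_j\cdot\theta)\Phi,
\]
where we integrate over the vertical sides, oriented counterclockwise.

The eigenvalue of $N$ on $e^{ik_j\cdot\theta}\Phi$ is $-\zeta$, and
$\partial_{g_j}U=(N+G_\ep'(U))^{-1}g_j$. The $L^2$ bound on $N^{-1}$ gives
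\[
((\partial_{g_j}U)_{k_j},\Phi)_{L^2}=-1/\zeta+O(\|f\|_{\A_\rho}+|\ep|).
\]
Hence $\partial_{g_j}I_j=2+O(\|f\|_{\A_\rho})+o(1)\ge1$ on a small ball. Also
$\|g_j\|_{\A_\rho}\le e^{C\tau}$. By Lemma~\ref{lem:baire}, for a residual set of $f$
we have $|I_j(f)|>\exp(-\tau^{7/6})$ for infinitely many $j$.

Suppose that, for such an $f$, the response has a bounded continuation $\tilde U$
across the ray. Its supremum norm is small on the ray. By the two constants theorem,
it remains small for small $\ep$ in a thin sector adjacent to the ray. This sector
contains our rectangles for large $j$. In it $\tilde U$ is a weak solution of
\eqref{hullB}, by analytic continuation. By the uniqueness in Section~\ref{sec:B},
$\tilde U=U$ on both vertical sides. Cauchy's theorem gives
$|I_j(f)|\le C\exp(-\tau^{4/3})$ for all large $j$, a contradiction.

If $d=1$, we use the rectangle $|\Re\zeta|\le g$, $|\Im\zeta|\le|\omega|/2$, and we
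define $I_j$ by integrating over its whole boundary. Since
$1/\eta=\tau-\Im\zeta+o(1)$, the horizontal sides fall under case (iii). As before,
generically $I_j(f)\ne0$ for infinitely many $j$. The boundary is joined to the cone
through the set $\xi<\lambda_1-g/2$, where the small solution is holomorphic. So any
holomorphic continuation, bounded or not, equals $U$ on the boundary and forces
$I_j(f)=0$ for large $j$. \qed

\appendix

\section{Some properties of the spaces}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:spaces}]
(a) The function $1/m$ is $1$-Lipschitz, at most $1$, and bounded away from $0$.
Cover $\overline\D$ by finitely many diffeomorphic images of the closed unit cube.
Subdivide each of them dyadically, stopping at the first cube $Q$ whose side $t$
satisfies $t\le\frac12\inf_Q(1/m)$. The parent of $Q$ fails this test, so the
Lipschitz bound gives $1/m\asymp t$ on $Q$. Rescaling the interpolation inequality
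on the unit cube gives
\[
t^{j-n}\|\nabla^ju\|_{L^2(Q)}\le C\big(\|\nabla^nu\|_{L^2(Q)}+t^{-n}\|u\|_{L^2(Q)}\big).
\]
We square this inequality and sum over the cubes.

(b) The weight \eqref{weight} satisfies $m_{\tau+\nu}\le m_\tau+m_\nu$. Hence
\[
\|m_{\tau+\nu}^suw\|_{L^2}\le C\|m_\tau^su\|_{L^2}\|w\|_{L^\infty}
+C\|u\|_{L^\infty}\|m_\nu^sw\|_{L^2}.
\]
Since $s>\ell/2$, the space $H^s$ is an algebra and embeds in $L^\infty$. This
gives (b).

(c) A flat function satisfies $|a(x)|\le C\|a\|_{C^n}\dist(x,\partial\D)^n$. Therefore
\[
|a|\,m_{\tau+\nu}^n\le C\|a\|_{C^n}(1+|\tau+\nu|)^n
\le C\|a\|_{C^n}(1+|\nu|)^nm_\tau^n .
\]
With $\tau=0$ and $n=s$ this is the first assertion. The second follows by applying
it to the coefficients of $T$ and using (a).
\end{proof}

\end{document}
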